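\documentclass[acmsmall,screen,nonacm]{acmart}

\usepackage{mathtools}
\usepackage{mathpartir}

\newcommand{\nat}{\mathbb{N}}
\newcommand{\rat}{\mathbb{Q}}
\newcommand{\kw}[1]{\mathsf{#1}}
\newcommand{\den}[1]{\llbracket #1 \rrbracket}
\newcommand{\size}[1]{\Vert #1 \Vert}
\newcommand{\sem}{\mathsf{sem}}
\newcommand{\adv}{\mathsf{adv}}
\newcommand{\ctxt}{\mathsf{ctxt}}
\newcommand{\err}{\mathsf{err}}
\newcommand{\thr}{\mathsf{thr}}
\newcommand{\St}{\mathsf{St}}
\newcommand{\Step}{\mathsf{T}}
\newcommand{\In}{\mathsf{I}}
\newcommand{\Out}{\mathsf{O}}
\newcommand{\Dec}{\mathsf{D}}
\newcommand{\Poly}{\mathcal{P}}
\newcommand{\ev}[1]{{#1{\Downarrow}}}
\newcommand{\acc}[2]{\mathsf{Pr}[#1 \rightleftharpoons #2 = 1]}
\newcommand{\cg}[5]{#1 \cong_k #2 : #3 \to #4 \ \ctxt \ #5}
\newcommand{\aeq}[6]{#1 \approx #2 : #3 \to #4 \ \mathsf{count} \ #5 \ \ctxt \ #6}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
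\newtheorem{definition}{Definition}
\newtheorem*{fact*}{Fact}

\begin{document}

\title{Concrete Security Bounds for IPDL Without an Interpreter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A proof in IPDL, an equational logic for distributed cryptographic protocols, yields a \emph{concrete} bound on the advantage of every resource-bounded adversary. This soundness theorem is due to Sojakova, Codescu, and Gancher. Their argument rearranges derivations into a layered form, encodes protocols on a Turing Machine tape, and sketches a machine that interprets the encoding.

We give a complete proof that needs none of these three devices. A protocol is a set of loop-free threads that share write-once channels, so its behavior does not depend on how the threads are scheduled. The reduction to a cryptographic assumption is one particular schedule, and it is a nine-line program. Counting its instructions gives the theorem with a smaller cost polynomial, linear in the cost of the adversary, and with half the sampling error.
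\end{abstract}

\maketitle

\section{Introduction}

A simulation-based security proof rewrites a real protocol into an ideal one. Most steps preserve behavior exactly. The others apply an indistinguishability assumption inside a \emph{program context}, and are justified by a reduction that makes the context part of the adversary. To obtain a concrete security bound from such a proof, one has to know what the reduction costs.

Sojakova, Codescu, and Gancher~\cite{scg} answer this question for the process calculus IPDL~\cite{ipdl}, and use the answer to compute bounds for Multi-Party Computation protocols. Suppose that the built-in operations cost at most $x$, the adversary costs at most $y$, and the context has size at most $z$. Their main result~\cite[Theorem~1]{scg} says that the assumptions need only hold against adversaries whose cost is a fixed polynomial in $x,y,z$. The polynomial they report is
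\begin{equation}\label{eq:old}
y^2 + 8yz + 15z^2 + (m+1)x + 34y + 47z + c_0,
\end{equation}
where $m$ is the number of function and distribution symbols and $c_0 \geq 161$ is a constant.

Their reduction treats the context as \emph{data}. It keeps the syntax of the context on a tape and rewrites it according to the operational semantics. This requires an encoding of terms with de Bruijn indices, annotations that track pending queries, and a Turing Machine (TM) that finds and contracts redexes. A layered version of the proof system first brings each context into a shape that the machine can absorb.

We treat the context as \emph{code}. Because IPDL has no loops or recursion, every variable of the context can be given a fixed address in advance, and the reduction never has to inspect syntax. Because the nesting of parallel compositions and channel declarations has no effect on execution, derivations do not have to be rearranged either.

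\subsection{Contributions}

We provide:
\begin{itemize}
\item a proof of \cite[Theorem~1]{scg} that works directly on the original derivations, uses no lemma of~\cite{scg}, and includes the full count of TM resources;
\item the cost polynomial $yz + z^2 + x + 13y + 24z + 30$, which is independent of the signature and is bounded by~\eqref{eq:old} coefficient by coefficient; and
\item a sampling error term that is half of the original one.
\end{itemize}

\paragraph{Limitations of our proof} Like~\cite{scg}, we take the soundness of the \emph{exact} fragment of IPDL from~\cite{ipdl}. That result, stated in Section~\ref{sec:ipdl}, involves neither adversaries nor costs. We also keep the cost measure of~\cite{scg}, which counts tapes, states, and symbols but not the entries of a transition table. Our reduction adds two tapes where theirs adds one, so its tables have polynomial size whenever the adversary has a bounded number of tapes. The proof has not been mechanized.

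\paragraph{Structure of paper} Section~\ref{sec:overview} recalls IPDL and explains the reduction on an example. Section~\ref{sec:cost} defines the cost-aware logic, states the theorem, and derives it from two lemmas. These are proved in Appendices~\ref{app:perfect} and~\ref{app:absorb}.

\section{Related Work}

The closest work is~\cite{scg}, which contains the only earlier proof of the theorem that we know of. The logic, the adversary model, and the division into a perfect indistinguishability lemma and an absorption lemma all come from there. So do the ideas of absorbing the whole context at once, alternating between the context and the adversary, and querying on behalf of the context only the channels that it reads. Our proof of Lemma~\ref{lem:perfect} is their bisimulation argument, shortened to an induction on acceptance probabilities. The new part is the proof of absorption.

Independence of scheduling is a classical principle. It is the determinacy of Kahn networks~\cite{kahn}, it underlies write-once data structures~\cite{istructures}, and it is built into the semantics of IPDL~\cite{ipdl}. Micciancio and Tessaro~\cite{mt} use determinate dataflow equations to reason about Multi-Party Computation. We include a short proof of the form we need. Sampling in advance and comparing two games until a failure occurs are standard game-playing techniques~\cite{br}. Saving TM states by keeping control information in a tape symbol goes back to Shannon~\cite{shannon}.

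Moving a context into the distinguisher is the usual way to prove composition theorems~\cite{uc,cc,ssp}. Among recent mechanized treatments, HOPSCOTCH~\cite{hopscotch} extracts reductions and advantage bounds from game-hopping derivations, but leaves their running time to the user. Chaudhuri et al.~\cite{signal} obtain explicit costs in an analysis of Signal by writing the reductions as compilers on word-RAM programs, which is similar in spirit to our treatment of contexts.

\section{Overview: IPDL Protocols as Threads}\label{sec:overview}

\subsection{Background: IPDL}\label{sec:ipdl}

We use the version of IPDL in~\cite{scg}. Fix a finite signature of type constants $\kw{t}$, function symbols $\kw{f} : \sigma \to \tau$, and distribution symbols $\kw{d} : \sigma \to \tau$. Types, expressions, reactions, and protocols are given by
\begin{align*}
\sigma,\tau &::= \kw{t} \mid \kw{1} \mid \kw{Bool} \mid \sigma \times \tau \\
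e &::= \kw{var}(a : \tau) \mid \checkmark \mid \kw{true} \mid \kw{false} \mid \kw{app}_{\sigma \to \tau}\ \kw{f}\ e \mid (e_1,e_2) \mid \kw{fst}_{\sigma \times \tau}\ e \mid \kw{snd}_{\sigma \times \tau}\ e \\
R,S &::= \kw{ret}\ e \mid \kw{samp}_{\sigma \to \tau}\ \kw{d}\ e \mid \kw{read}(c : \tau) \mid \kw{if}\ e\ \kw{then}\ R\ \kw{else}\ S \mid a : \sigma \leftarrow R;\ S \\
P,Q &::= \kw{0} \mid c \coloneqq R \mid P \parallel Q \mid \kw{new}\ c : \tau\ \kw{in}\ P.
\end{align*}
In the typing judgment $\Delta \vdash P : I \to O$, the context $\Delta$ gives types to channels, and $I,O$ are disjoint sets of inputs and outputs. A well-typed $P$ has exactly one \emph{definition} $c \coloneqq R$ for each output and each bound channel, and no others. The free channels that it reads lie in $I \cup O$.

An \emph{interpretation} assigns to each $\kw{t}$ a set $\den{\kw{t}}$ of strings of a fixed length $|\kw{t}|$ over $\{0,1,\bullet\}$, to each $\kw{f}$ a function $\den{\kw{f}}$, and to each $\kw{d}$ a distribution-valued function $\den{\kw{d}}$. The unit value $\checkmark$ is the empty string, a Boolean is a bit, and a pair is a concatenation. Thus all values of a type $\tau$ have the same length $|\tau|$.

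The operational semantics reduces reactions to values $\kw{val}\ v$. A return evaluates its expression, a sampling draws from its distribution, and a conditional selects a branch. A bind reduces its first reaction and substitutes the result into the second. A read cannot step by itself. When a definition reaches $c \coloneqq \kw{val}\ v$, it becomes $c \coloneqq v$ and every read of $c$ is replaced by $\kw{val}\ v$; from then on $c$ \emph{carries} $v$. We write $\ev{P}$ for the distribution obtained by taking steps, in any order, until none is possible.

The exact fragment derives judgments $\Delta \vdash P = Q : I \to O$ from a set of exact axioms. We need only its soundness. A \emph{bisimulation} relates distributions on protocols of type $\Delta \vdash I \to O$ in such a way that $\mu \sim \nu$ implies:
\begin{itemize}
\item[(B1)] $\ev{\mu} \sim \ev{\nu}$;
\item[(B2)] $\mu[\kw{read}\ i \coloneqq \kw{val}\ v] \sim \nu[\kw{read}\ i \coloneqq \kw{val}\ v]$ for each $i \in I$ and each value $v$ of its type;
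\item[(B3)] for each $o \in O$ there are convex combinations $\ev{\mu} = \sum_j \alpha_j \mu_j$ and $\ev{\nu} = \sum_j \alpha_j \nu_j$ such that, for each $j$, we have $\mu_j \sim \nu_j$, and $o$ carries one and the same value, or no value, throughout the supports of $\mu_j$ and $\nu_j$.
\end{itemize}

\begin{fact*}[Soundness of exact equality {\cite{ipdl}}]
Suppose that the two sides of each exact axiom are bisimilar. If $\Delta \vdash P = Q : I \to O$, then some bisimulation relates the point distributions at $P$ and $Q$.
\end{fact*}

\noindent This is the form used in~\cite[Appendix~D]{scg}. As in~\cite[Section~4]{scg}, the hypothesis on the exact axioms is a standing assumption.

\subsection{Protocols as Threads}\label{sec:threads}

Give the bound channels of $P$ distinct fresh names, and let $\thr(P)$ be its set of definitions. If we postpone all substitutions, each definition $c \coloneqq R$ becomes a sequential, loop-free \emph{thread}. The thread keeps its variables locally, looks up channels in a shared \emph{store}, and finishes by writing its result to the store at $c$. It is \emph{blocked} when its next action is to read a channel that has no value. A \emph{configuration} consists of the store and the position and variables of each thread. It is \emph{final} if every thread is finished or blocked.

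Performing the postponed substitutions turns a configuration back into a protocol. A successful read then disappears, any other move of a thread is a step of the operational semantics, and final configurations give protocols that cannot step. The substitution $[\kw{read}\ i \coloneqq \kw{val}\ v]$ is a write to the store at $i$. Only the first such write counts, because it leaves no read of $i$ behind. Hence evaluating $P$ amounts to running $\thr(P)$ to a final configuration, and no value in the store is ever overwritten.

\subsection{Example: A Context With Feedback}

Suppose that one side of an assumption is $H = (b \coloneqq \kw{read}\ a) \parallel (d \coloneqq \kw{read}\ c)$, and that the context has the threads
\[ o \coloneqq \kw{read}\ d, \qquad c \coloneqq \kw{read}\ b, \qquad a \coloneqq \kw{samp}\ \kw{flip}\ \checkmark. \]
An adversary that queries $o$ in its first round sees the coin, although the coin has to travel through $H$ twice. Our reduction reproduces this by \emph{polling}. It tries the threads of the context in turn, and whenever one finishes, it sends the result to $H$ and starts over. Here the first three passes finish $a$, $c$, and $o$. The fourth finishes nothing, and the adversary is then allowed to move.

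In general, each pass ends with a finished thread or with a move of the adversary. For a context of size $z$ and an adversary with $y$ rounds, this gives at most $y+z$ passes of at most $z$ instructions each. This product is the only nonlinear term in our polynomial.

\section{Cost-Aware Syntax and Semantics for IPDL}\label{sec:cost}

The definitions in Sections~\ref{sec:logic} and~\ref{sec:adv} are those of~\cite{scg}. We fix an interpretation throughout. Sizes, which in~\cite{scg} are functions of the lengths $|\kw{t}|$, can therefore be treated as numbers.

\subsection{Approximate Congruence and Equality}\label{sec:logic}

The \emph{size} $\size{\cdot}$ of a phrase is the total weight of the nodes in its syntax tree. The \emph{weight} of a node is the sum of the lengths $|\tau|$ of its type annotations, plus a constant. The constant is $0$ for a pair, $1$ for the protocol $\kw{0}$, $3$ for a constant expression, a return, or a parallel composition, $6$ for a read or a bind, and $5$ otherwise. By induction, an expression or reaction of type $\tau$ has size at least $|\tau|$.

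Fix approximate axioms $\Delta^k \vdash P^k \approx Q^k : I^k \to O^k$ for $1 \leq k \leq n$. \emph{Approximate congruence}, shown in Figure~\ref{fig:cong}, applies the $k$-th axiom inside a context of size at most $\psi$. An \emph{embedding} is an injective, type-preserving renaming of channels.

\begin{figure}[ht]
\begin{mathpar}
\inferrule*[right=axiom]{ }{\Delta^k \vdash \cg{P^k}{Q^k}{I^k}{O^k}{0}} \and
\inferrule*[right=input-unused]{c \notin I \cup O \\ \Delta \vdash \cg{P}{Q}{I}{O}{\psi}}{\Delta \vdash \cg{P}{Q}{I \cup \{c\}}{O}{\psi}} \and
\inferrule*[right=embed]{\phi \text{ embeds } \Delta \text{ into } \Delta' \\ \Delta \vdash \cg{P}{Q}{I}{O}{\psi}}{\Delta' \vdash \cg{\phi P}{\phi Q}{\phi I}{\phi O}{\psi}} \and
\inferrule*[right=cong-comp]{\Delta \vdash \cg{P}{Q}{I \cup O_2}{O_1}{\psi} \\ \Delta \vdash G : I \cup O_1 \to O_2}{\Delta \vdash \cg{P \parallel G}{Q \parallel G}{I}{O_1 \cup O_2}{(\psi + \size{G} + 3)}} \and
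\inferrule*[right=cong-new]{\Delta, o : \tau \vdash \cg{P}{Q}{I}{O \cup \{o\}}{\psi}}{\Delta \vdash \cg{(\kw{new}\ o : \tau\ \kw{in}\ P)}{(\kw{new}\ o : \tau\ \kw{in}\ Q)}{I}{O}{\psi}}
\end{mathpar}
\caption{The rules of approximate congruence, from~\cite{scg}.}
\label{fig:cong}
\end{figure}

\emph{Approximate equality} is a judgment $\Delta \vdash \aeq{P}{Q}{I}{O}{\xi}{\psi}$ with $\xi,\psi \in \nat^n$. It has four rules, none of which changes $\Delta$, $I$, or $O$:
\begin{itemize}
\item \textsc{strict} admits an exact equality, with $\xi = \psi = 0$;
\item \textsc{approx-cong} admits a congruence for axiom $k$, with $\xi^k = 1$, with $\psi^k$ its context bound, and with all other entries $0$;
\item \textsc{sym} exchanges the two sides;
\item \textsc{trans} chains two equalities, adding their vectors $\xi$ and taking the entrywise maximum of their vectors $\psi$.
\end{itemize}

\subsection{Adversaries for IPDL Protocols}\label{sec:adv}

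Our TMs have two-way infinite tapes, and their heads may stay in place. Input and output appear on the first tape, starting under the head, and the other tapes are initially blank. Tuples are written by concatenation. A TM \emph{fails} if it halts without accepting. These conventions enter only in the count of Appendix~\ref{app:count}.

\begin{definition}[Adversary]
An adversary $A$ for protocols $\Delta \vdash I \to O$ consists of:
\begin{itemize}
\item an embedding $\phi$ of $\Delta$ into a context $\Delta'$, and sets $I', O'$ of channels of $\Delta'$ with $I' \subseteq \phi O$, $\phi I \subseteq O'$, and $\phi O \cap O' = \emptyset$;
\item a number $r \geq 1$ of rounds, a number of tapes, and a finite set of additional symbols;
\item a set $\St$ of strings of a fixed length over $0$, $1$, and the additional symbols, with an initial state $s_\star \in \St$;
\item a probabilistic TM $\Step : \St \rightharpoonup (\{\bot\} \cup I' \cup O') \times \St$; and
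\item deterministic TMs $\In_o : \den{\tau} \times \St \to \St$ for $o : \tau$ in $I'$, $\Out_i : \St \to \den{\tau} \cup \{\bot\}$ for $i : \tau$ in $O'$, and $\Dec : \St \to \{0,1\}$.
\end{itemize}
A machine that can output $\bot$ or a channel name also has these available as single symbols.
\end{definition}

The interaction $A \rightleftharpoons P$ starts with the state $s = s_\star$ and the protocol $\phi P$. Each round evaluates the protocol and then draws $(q,s) \leftarrow \Step(s)$. If $q \in O'$ and $\Out_q(s)$ is a value $v$, the substitution $[\kw{read}\ q \coloneqq \kw{val}\ v]$ is applied to the protocol. If $q \in I'$ and $q$ carries a value $v$, the state becomes $\In_q(v,s)$. In all other cases nothing more happens. After $r$ rounds the result is $\Dec(s)$. If $\Step$ fails, there is no result. The \emph{advantage} of $A$ is
\[ \delta_A(P,Q) \coloneqq \big| \acc{A}{P} - \acc{A}{Q} \big|. \]
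When analyzing a given adversary, we rename its channels so that $\phi$ is an inclusion.

\begin{definition}[Cost and error]
We write $|A| \leq K$ if each of the following is at most $K$: the numbers of rounds, tapes, and additional symbols; $|I'|$ and $|O'|$; the length $|\tau|$ for each channel in $I' \cup O'$; the length of a state; and the number of control states and the runtime of each TM. We write $\err(A) \leq \eta$ if $\Step$ fails with probability at most $\eta$ on every $s \in \St$.
\end{definition}

\begin{definition}[Bounded interpretation]\label{def:bounded}
The interpretation is \emph{$(x,\eta)$-bounded} if $|\kw{t}| \leq x$ for all $\kw{t}$, and each $\kw{f}$ and $\kw{d}$ has a TM on bitstrings\footnote{We take these machines to have one tape, as is implicit in~\cite{scg}, whose reduction has just one tape more than the adversary. Allowing up to $x$ tapes would not change our polynomial.} with at most $x$ states and runtime at most $x$, as follows. The machine for $\kw{f}$ computes $\den{\kw{f}}$. The machine for $\kw{d}$, on input $v$, fails with some probability $\epsilon \leq \eta$ and otherwise draws from a distribution $\mu_1$, where $\den{\kw{d}}(v) = (1-\epsilon)\mu_1 + \epsilon\mu_2$ for some distribution $\mu_2$.
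\end{definition}

\subsection{Concrete Security}

Define
\[ \Poly(x,y,z) \coloneqq yz + z^2 + x + 13y + 24z + 30. \]

\begin{theorem}[Soundness of approximate equality]\label{thm:main}
Suppose we are given:
\begin{itemize}
\item a $(C_\sem,\eta_\sem)$-bounded interpretation;
\item a derivation of $\Delta \vdash \aeq{P}{Q}{I}{O}{\xi}{\psi}$ from the $n$ approximate axioms;
\item an adversary $A$ for $\Delta \vdash I \to O$ with $|A| \leq C_\adv$ and $\err(A) \leq \eta_\adv$;
\item natural numbers $C^k_\ctxt \geq \psi^k$ for $1 \leq k \leq n$; and
\item numbers $\varepsilon^k \in \rat_{\geq 0}$ such that $\delta_B(P^k,Q^k) \leq \varepsilon^k$ for every adversary $B$ for $\Delta^k \vdash I^k \to O^k$ with $|B| \leq \Poly(C_\sem,C_\adv,C^k_\ctxt)$ and $\err(B) \leq \max(\eta_\sem,\eta_\adv)$.
\end{itemize}
Then
\[ \delta_A(P,Q) \leq \sum_{k=1}^n \xi^k \big(\varepsilon^k + C^k_\ctxt\, \eta_\sem\big). \]
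\end{theorem}

Theorem~1 of~\cite{scg} asserts this for some polynomial, with $2C^k_\ctxt\,\eta_\sem$ in place of $C^k_\ctxt\,\eta_\sem$. It follows from Theorem~\ref{thm:main}. So does its explicit form, since $\Poly$ is at most~\eqref{eq:old} and our hypothesis on $\varepsilon^k$ is therefore the weaker one. The proof uses one lemma for exact steps and one for approximate steps.

\begin{lemma}[Perfect indistinguishability]\label{lem:perfect}
If $\Delta \vdash P = Q : I \to O$, then $\delta_A(P,Q) = 0$ for every adversary $A$ for $\Delta \vdash I \to O$.
\end{lemma}

\begin{lemma}[Absorption]\label{lem:absorb}
Let the interpretation be $(x,\eta_\sem)$-bounded, and let $\Delta \vdash \cg{P}{Q}{I}{O}{\psi}$ with $\psi \leq z$. For every adversary $A$ for $\Delta \vdash I \to O$ with $|A| \leq y$ and $\err(A) \leq \eta_\adv$, there is an adversary $B$ for $\Delta^k \vdash I^k \to O^k$ such that
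\[ |B| \leq \Poly(x,y,z), \qquad \err(B) \leq \max(\eta_\sem,\eta_\adv), \qquad \delta_A(P,Q) \leq \delta_B(P^k,Q^k) + z\,\eta_\sem. \]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use induction on the derivation, keeping $A$ and the numbers $C^k_\ctxt$ and $\varepsilon^k$ fixed. The inequalities $\psi^k \leq C^k_\ctxt$ pass from a conclusion to its premises. Rule \textsc{strict} is Lemma~\ref{lem:perfect}. Rule \textsc{approx-cong} is Lemma~\ref{lem:absorb} with $z = C^k_\ctxt$, followed by the hypothesis on $\varepsilon^k$. Rules \textsc{sym} and \textsc{trans} preserve the bound because $\delta_A$ is symmetric and satisfies the triangle inequality.
\end{proof}

\section{Future Work}

Every resource of our reduction is linear in $x+y+z$ except the number of rounds, which is spent on polling blocked threads. It would be interesting to see whether a model in which the protocol announces new outputs admits a fully linear bound. A second direction is to mechanize the proof, so that the metatheory is checked together with the case studies that rely on it.

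\appendix

\section{Perfect Indistinguishability: Proof of Lemma~1}\label{app:perfect}

\begin{proof}
Let $F_j(s,\mu)$ be the probability of the result $1$ when $j$ rounds remain, $A$ is in state $s$, and the protocol is drawn from $\mu$. This is linear in $\mu$. By the soundness of exact equality, it suffices to show that $\mu \sim \nu$ implies $F_j(s,\mu) = F_j(s,\nu)$ for all $s$. We use induction on $j$. For $j = 0$, both sides equal $\Dec(s)$.

For $j > 0$, we have $\ev{\mu} \sim \ev{\nu}$ by (B1). Condition on the outcome of $\Step(s)$, which is independent of the protocol. A failure contributes $0$ to both sides. If the outcome is not a query, the next state is the same on both sides and the distributions stay related: an assignment to a channel in $I$ is covered by (B2), and anything else leaves the protocol unchanged. So the induction hypothesis applies. If the outcome is a query, decompose both distributions by (B3). Corresponding components give the same answer and hence the same next state, so the induction hypothesis and linearity finish the proof.
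\end{proof}

\section{Absorption: Proof of Lemma~2}\label{app:absorb}

\subsection{Schedules and Contexts}

A \emph{schedule} repeatedly chooses a thread that can move, until the configuration is final. Its choices may depend on everything that has happened so far. Every schedule terminates because threads are loop-free.

\begin{lemma}[Scheduling]\label{lem:sched}
From any configuration, all schedules give the same distribution on final configurations.
\end{lemma}

\begin{proof}
For every sampling node and every possible argument, draw a result in advance, independently. No node is executed twice, so under any schedule we may look up these results instead of sampling. Fix them. Each thread is now deterministic.

Compare two complete runs. By induction along the first run, each of its writes also occurs in the second. Indeed, every value read by the writing thread was present initially or was written earlier, so it belongs to the final store of the second run. Values are never overwritten, so the thread follows the same path in that run, and it cannot end up blocked at any of these reads. By symmetry the two final stores agree. The final store determines where each thread stops and what its variables hold.
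\end{proof}

For a set $C$ of definitions, let $O_C$ be the set of channels that it defines, and let $\size{C}$ be the sum of the sizes of its members.

\begin{lemma}[Contexts]\label{lem:ctx}
If $\Delta \vdash \cg{P}{Q}{I}{O}{\psi}$, then for suitable fresh names of the bound channels there are an embedding $\theta$ of $\Delta^k$ and a set $C$ of definitions with
\[ \thr(P) = \thr(\theta P^k) \sqcup C, \qquad \thr(Q) = \thr(\theta Q^k) \sqcup C, \qquad \size{C} \leq \psi, \qquad \theta I^k \subseteq I \cup O_C, \]
such that $C$ mentions no channel bound inside $\theta P^k$ or $\theta Q^k$.
\end{lemma}

\begin{proof}
We use induction on the derivation. For \textsc{axiom}, take the identity and $C = \emptyset$. Rule \textsc{input-unused} only enlarges $I$, and \textsc{embed} renames everything. Rule \textsc{cong-new} leaves the threads unchanged, provided we use the same name for $o$ on both sides. For \textsc{cong-comp}, add $\thr(G)$ to $C$. This increases $\size{C}$ by at most $\size{G}$, and the channels $O_2$ that leave the input set join $O_C$.
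\end{proof}

\subsection{The Reduction}

Take $\theta$ and $C$ from Lemma~\ref{lem:ctx}, choosing the bound names outside the context $\Delta'$ of $A$. Put $O_H \coloneqq \theta O^k$. The channel context of $B$ is $\Delta'$ extended by the channels that $P$ binds outside $\theta P^k$, and its embedding is $\theta$. The channels it may query and assign are
\[ I'_B \coloneqq \{ o \in O_H \mid o \in I' \text{ or } C \text{ reads } o \}, \qquad O'_B \coloneqq O' \cup O_C. \]
These are admissible. We have $I'_B \subseteq O_H$ and $\theta I^k \subseteq I \cup O_C \subseteq O'_B$. Also $O_H \cap O'_B = \emptyset$, because no channel is defined twice and $P$ defines no channel of $O'$.

For each channel outside $O_H$ that $C$ mentions, $B$ keeps a \emph{register}, initially holding $\bot$. It has two operations on channels:
\begin{itemize}
\item $\kw{get}(c)$ queries $c$ if $c \in O_H$, returning $\bot$ when $c$ carries no value. For other channels it returns the contents of the register.
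\item $\kw{put}(c,v)$ assigns $v$ to $c$ in the protocol. If $c$ has a register that holds $\bot$, it also saves $v$ there.
\end{itemize}
The reduction is shown in Figure~\ref{fig:red}. It is the same for both sides of the axiom. It evaluates function and distribution symbols by calling their TMs, and it fails if any machine that it calls fails. A \emph{pass} begins whenever the loop at line~2 is started or restarted, and lasts until the next restart or until line~5.

\begin{figure}[ht]
\centering
\fbox{\begin{tabular}{rl}
1 & $s \leftarrow s_\star$; repeat $r$ times: \\
2 & \quad for each unfinished thread $c \coloneqq R$ of $C$, in a fixed order: \\
3 & \quad\quad resume the thread, reading with $\kw{get}$, until it blocks or has a result $v$ \\
4 & \quad\quad if it has a result: $\kw{put}(c,v)$ and restart the loop at line 2 \\
5 & \quad $(q,s) \leftarrow \Step(s)$ \\
6 & \quad if $q \in O'$: $v \leftarrow \Out_q(s)$; if $v \neq \bot$ then $\kw{put}(q,v)$ \\
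7 & \quad if $q \in I'$: $v \leftarrow \kw{get}(q)$; if $v \neq \bot$ then $s \leftarrow \In_q(v,s)$ \\
8 & idle for any remaining rounds \\
9 & return $\Dec(s)$
\end{tabular}}
\caption{The reduction $B$.}
\label{fig:red}
\end{figure}

\subsection{The Advantage}

First suppose that $B$ samples exactly from the distributions $\den{\kw{d}}$, and let it interact with $H \coloneqq \theta P^k$. Together, $B$ and $H$ determine a configuration of $\thr(P) = \thr(H) \sqcup C$. Its store holds the values written by the threads of $H$ and the first value $\kw{put}$ on each other channel.

Each $\kw{put}$ is passed on to $H$, and each $\kw{get}(c)$ returns the contents of this store at $c$. The latter is immediate for $c \in O_H$. Any other argument of $\kw{get}$ is read by $C$ or lies in $I' \setminus O_H \subseteq O_C$, so it has a register, which holds the first value put on it. Therefore lines~2--4, interleaved with the evaluations of $H$, make legal moves of the threads of $P$. Lines~5--7 make one move of $A$ against the store.

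Whenever line~5 is executed, the configuration is final. To see this, recall that $H$ is fully evaluated at the start of every round of $B$. The pass just before line~5 contains no $\kw{put}$. So during that pass the threads of $H$ cannot move and the store is constant, and the pass finds each thread of $C$ finished or blocked.

Thus, before each move of $A$, the threads of $P$ are run to a final configuration under some schedule. By Lemma~\ref{lem:sched} and induction on the moves of $A$, the configuration and the state $s$ have the same joint distribution as in $A \rightleftharpoons P$. With exact sampling, $B$ therefore returns $1$ with probability $\acc{A}{P}$.

Now restore the sampling machines. By Definition~\ref{def:bounded}, each call can be coupled with an exact sample so that the two agree unless the call fails, which has probability at most $\eta_\sem$. There are at most $z$ sampling nodes in $C$, each is executed at most once, and a failure ends the game without a result. Hence
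\[ 0 \leq \acc{A}{P} - \acc{B}{P^k} \leq z\,\eta_\sem. \]
The same holds for $Q$ and $Q^k$. Two numbers in $[0, z\,\eta_\sem]$ differ by at most $z\,\eta_\sem$, so
\[ \delta_A(P,Q) \leq \delta_B(P^k,Q^k) + z\,\eta_\sem. \]

\subsection{The Cost}\label{app:count}

It remains to present Figure~\ref{fig:red} as an adversary of cost at most $\Poly(x,y,z)$. We write it as a list of instructions and execute one instruction per round.

\paragraph{Instructions} The memory is a row of cells, each holding a symbol. An instruction has a label and one of the forms
\[ W \leftarrow M(U), \qquad W \leftarrow \kw{query}\ c, \qquad \kw{send}\ c\ U. \]
Here $U$ and $W$ are fixed sets of cells, read from left to right, and $M$ is a TM. The first form writes the output of $M$ to $W$, padded with zeros. The second does the same with the value of $c$, or with $\bot$ if there is none. The third assigns the contents of $U$ to $c$. Every instruction ends with a jump, whose target is a fixed function of one designated cell.

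Copying, writing a constant symbol, decrementing a one-symbol counter, and doing nothing are instances of the first form, with machines of at most two states and one step. Since $y \geq 1$, all machines that we call have at most $w \coloneqq x+y+1$ states and steps.

A register of type $\tau$ has $|\tau|+1$ cells, so its first cell shows whether it holds $\bot$, even if $|\tau| = 0$. Thus $\kw{get}$ takes one instruction and $\kw{put}$ at most two. The memory begins with a buffer $v$ of $y+z+1$ cells, followed by $q$, $s$, and a counter for line~1. When $v$ is used as a value of type $\tau$, we mean its first $|\tau|$ cells.

Figure~\ref{fig:code} spells out lines~2--4. There $E \Rightarrow W$ denotes the code that leaves the value of $E$ in the block $W$. Each thread has a cell $p$ that holds the label at which it resumes, initially the start of its reaction. To \emph{leave} is to jump to the next thread, or to line~5 after the last one.

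\begin{figure}[ht]
\centering
\small
\begin{tabular}{llc}
\hline
Node & Code, with destination $W$ & Own instructions \\
\hline
$\kw{var}(a : \tau)$ & $W \leftarrow U_a$ & 1 \\
$\checkmark$, $\kw{true}$, $\kw{false}$ & $W \leftarrow$ the constant & 1 \\
$(e_1,e_2)$ & $e_1 \Rightarrow W_1$; $e_2 \Rightarrow W_2$, where $W = W_1W_2$ & 0 \\
$\kw{fst}\ e$, $\kw{snd}\ e$ & $e \Rightarrow U_1U_2$; $W \leftarrow U_1$, respectively $U_2$ & 1 \\
$\kw{app}\ \kw{f}\ e$, $\kw{samp}\ \kw{d}\ e$ & $e \Rightarrow U$; $W \leftarrow M(U)$, with $M$ the TM of the symbol & 1 \\
$\kw{ret}\ e$ & $e \Rightarrow W$ & 0 \\
$a \leftarrow R;\ S$ & $R \Rightarrow U_a$; $S \Rightarrow W$ & 0 \\
$\kw{if}\ e\ \kw{then}\ R\ \kw{else}\ S$ & $e \Rightarrow U$; jump on $U$ to $R \Rightarrow W$ or to $S \Rightarrow W$ & 1 \\
$\kw{read}\ c$ & $p \leftarrow$ this label; $v \leftarrow \kw{get}(c)$, leaving if $\bot$; $W \leftarrow v$ & 3 \\
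\hline
$c \coloneqq R$ & leave if the register of $c$ holds a value; jump to $p$; & 4 \\
 & $R \Rightarrow U$; $\kw{put}(c,U)$, then restart line 2 & \\
\hline
\end{tabular}
\caption{Code for the threads of $C$. Each node gets fresh blocks $U$, $U_1$, $U_2$ of the length of the relevant type, and each binder of a variable $a$ gets a fresh block $U_a$.}
\label{fig:code}
\end{figure}

\paragraph{Rounds} No node has more instructions than its weight, so the threads have at most $z$ instructions in all. A pass executes each of them at most once. At most $z$ passes end by finishing a thread, and at most $y$ end at line~5. Lines~5--7 and the counter take at most five instructions per move of $A$. So it suffices to give $B$ exactly $z(y+z) + 5y$ rounds.

\paragraph{Memory and symbols} Charge the fresh blocks of each expression or reaction node to its weight, and the register of a channel that is read to one of its reads. This accounts for at most $z$ cells. A definition of type $\tau$ needs at most $2|\tau|+2$ further cells for $U$, $p$, and its register, and this is at most twice its size. A state of $B$ is the label of the last executed instruction followed by the memory. Its length $\ell$ therefore satisfies
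\[ \ell \leq 1 + (y+z+1) + 1 + y + 1 + 3z = 2y + 4z + 4. \]
There are at most $z + 5y + 4$ labels: $z$ for the threads, three for each channel of $O'$, two for each channel of $I'$, and one each for line~5, the counter, idling, and a dummy initial instruction. We also need the symbols of $A$, copies of the names in $I' \cup O'$, the counter values, $\bot$, and $\bullet$. In total there are at most $9y + z + 7$ additional symbols. The sizes of $I'_B$ and $O'_B$, and the lengths of their types, are at most $y+z$.

\paragraph{Machines} We keep the state on tape~1 and a copy of the label under the head of tape~2, and we run the called machines on the remaining tapes. This takes at most $y+2$ tapes. Every transition can see the label, so all instructions can share the same control states.

A \emph{scan} moves the first head across the state and back, counting its position in the finite control. It takes $2\ell$ control states and $2\ell$ steps. The label and the position determine whether the current cell belongs to $U$ or $W$. So a scan can copy $U$ to tape~3, rewinding that tape on the way back, or it can copy tape~3 to $W$ with padding. The transition machine of $B$ proceeds as follows.
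\begin{enumerate}
\item Copy the label to tape~2 (one step) and its designated cell to tape~3 (one scan).
\item Replace both copies of the label by the jump target, and erase tape~3 (one step).
\item Copy $U$ to tape~3 (one scan), run $M$ and return from it ($w+1$ steps on $w$ control states), and copy the output to $W$ (one scan). For a query, $U$ is empty and $M$ is the constant $\bot$. For a send, $M$ is the identity and $W$ is empty.
\item Prefix the state by the channel to be queried or assigned, or by $\bot$ if there is none (two steps), and accept.
\end{enumerate}
This takes at most $6\ell + w + 5 \leq x + 13y + 24z + 30$ control states and steps.

The other machines are smaller, each using at most two scans, one call, and three further steps. The input machine for $c$ moves the answer to tape~3, at the cost of a scan, and copies it to $W$ if the label is that of $W \leftarrow \kw{query}\ c$. The output machine for $c$ places $U$ on tape~3 if the label is that of $\kw{send}\ c\ U$, and $\bot$ otherwise. The decision machine copies $s$ to tape~3 and runs $\Dec$. These last two finish by replacing the state with the contents of tape~3.

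\paragraph{Error} Let the state set of $B$ consist of all strings that can occur, before or after a query is answered, when each query receives an arbitrary value of the right type or no value. This set is closed under the transition and input machines. On it, $s$ lies in $\St$, every machine is called within its domain, and every value sent has the right type. A transition makes only one call, so $\err(B) \leq \max(\eta_\sem,\eta_\adv)$.

Each quantity in the definition of cost has now been bounded by $\Poly(x,y,z)$. This completes the proof of Lemma~\ref{lem:absorb}. \qed

\end{document}
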